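# Short proofs of the layered tree-independence bounds for map graphs, graph powers and uniform disk graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dallard, Milanič, Munaro and Yang bounded the layered tree-independence number of map graphs, powers of graphs of bounded layered treewidth, and hyperbolic and spherical uniform disk graphs. We give short, self-contained proofs of all four bounds, and three of the constants improve. We also show that the hyperbolic bound is optimal up to a constant factor.

## 1. Introduction

A *tree decomposition* of a graph assigns a vertex set $X_t$, called a *bag*, to each node $t$ of a tree. Every edge must lie in a bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. It follows that the nodes whose bags meet a given connected vertex set also form a subtree. A *layering* is a partition of the vertices into layers $V_i$ ($i\in\mathbb Z$) such that every edge lies within one layer or joins consecutive layers.

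Call a tree decomposition together with a layering a *layout*, and call the intersection of a bag with a layer a *cell*. A graph has *layered treewidth* at most $k$ if it has a layout whose cells have at most $k$ vertices [8]. It has *layered tree-independence number* at most $k$ if it has a layout whose cells have independence number at most $k$ [10]. In particular, this holds if it has a *$k$-clique layout*, meaning one in which every cell is covered by $k$ cliques.

We consider the following graphs.

* $G$ is a *$g$-map graph* if it has a *witness*. This is a bipartite graph $H$ with sides $V(G)$ and $P$, embedded in a surface of Euler genus at most $g$, such that two vertices are adjacent in $G$ exactly when they have a common neighbour in $H$. This is equivalent to the definition by touching nations [6, Lemma 5.1], and is the form used in [1].
* The *power* $H^d$ joins all pairs of vertices at distance at most $d$ in $H$.
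* For $P\subseteq V(H)$ and an integer $s\ge1$, the *$s$-neighbourhood cliquification* of $(H,P)$ is obtained from $H$ by turning the ball of radius $s$ around each $p\in P$ into a clique.
* A *hyperbolic* or *spherical uniform disk graph of radius $r$* is the intersection graph of finitely many closed disks of radius $r>0$ in the hyperbolic plane of curvature $-1$ or on the unit sphere, respectively.

**Theorem 1.**

* **(A)** Every $g$-map graph has a $(4g+6)$-clique layout.
* **(B)** If $H$ has layered treewidth at most $k$, then $H^d$ has a $(d+2\lfloor d/2\rfloor)k$-clique layout.
* **(B′)** If $H$ has layered treewidth at most $k$, then the $s$-neighbourhood cliquification of $(H,P)$ has a $4sk$-clique layout. If $s=1$, $P$ is independent, and $H$ only has layered tree-independence number at most $k$, then the cliquification has layered tree-independence number at most $4k$.
* **(C)** Every hyperbolic uniform disk graph of radius $r$ has a $4\lceil r\rceil$-clique layout.
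* **(D)** Every spherical uniform disk graph has a $12$-clique layout.

### Previous results

Theorem 1 implies the main results (A)–(D) of Dallard, Milanič, Munaro and Yang [1], together with their general cliquification theorem. To my knowledge, their bounds are the best known and their proofs are the only ones.

| Part | Result in [1] | Bound in [1] | Bound here |
|---|---|---|---|
| (A) | Corollary 3.6 | $6g+9$ | $4g+6$ |
| (B) | Theorem 3.2 | $(d+2\lfloor d/2\rfloor)k$ | same |
| (B′) | Theorem 3.1 | $4sk$ | same |
| (C) | Theorem 3.12 | $6\lceil r/\tanh r\rceil$ | $4\lceil r\rceil$ |
| (D) | Theorem 3.15 | $30$ | $12$ |

The running times of [1] are recovered in Section 5. Bläsius, Dohse, Haun and Merker [3] have since shown that the bound in (C) cannot be replaced by a constant.

### What is new

There are three simplifications.

1. **Hyperbolic disks.** The proof in [1] uses polar coordinates with a specially chosen pole, perpendicular projections, equidistant curves and Saccheri quadrilaterals. It imports the key diameter estimate from the proof of [5, Lemma 8]. We move the pole to infinity, that is, we work in the upper half-plane. The bags, layers and cliques can then all be read off the distance formula.
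2. **Spherical disks.** The proof in [1] sweeps around a pole, treats the disks on a seam separately, and finishes with an area comparison and a calculus estimate. We fold the sphere flat and use the Euclidean grid.
3. **Cliquifications, powers and maps.** The proof of (B′) in [1] builds its bags from a chosen system of shortest paths. It bounds independent sets through an injection, verified by a path-exchange argument. The constants in (A) and (B) need two further proofs. We replace each vertex of a bag by a ball whose radius is a 1-Lipschitz function of its centre. The balls are cliques, so no exchange argument is needed, and one short lemma serves all three cases.

The proof of Theorem 1 uses only textbook facts. Even the decomposition of embedded graphs that [1] quotes from [8] is proved below. Section 6, which is not needed for Theorem 1, adds a lower bound linear in $r$ for (C).

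Several ideas are borrowed. The sweep in Section 2 is the standard one for Euclidean unit disks [2, 10], and intervals of varying length were used for hyperbolic random graphs in [4]. Enlarging bags by balls of *constant* radius, as in (B), is the construction of [1], following [7]. Lemma 3 is known [8, 9].

## 2. Disks

**The sweep.** Suppose each vertex $v$ of an $n$-vertex graph has a bounded closed interval $I_v$ and a real height $h_v$. Suppose that adjacent vertices have intersecting intervals, and heights differing by at most $1$. Take the layers and bags
$$V_i=\{v: i\le h_v<i+1\},\qquad X_t=\{v:t\in I_v\},$$
where $t$ runs through the left endpoints of the intervals in increasing order. Each vertex lies in consecutive bags, and two intersecting intervals both contain the larger of their left endpoints. So this is a layout, and its tree is a path with at most $n$ nodes.

We identify disks with their centres. Two centres are adjacent exactly when their distance is at most $2r$.

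**Proof of (C).** In the upper half-plane model, the distance $\delta$ between $(x,y)$ and $(x',y')$ satisfies
$$\sinh^2\frac\delta2=\frac{(x-x')^2+(y-y')^2}{4yy'}.$$
Put $\sigma=\sinh r$ and $a=|\ln y-\ln y'|$. The two points are then adjacent exactly when
$$\frac{(x-x')^2}{4yy'}+\sinh^2\frac a2\ \le\ \sigma^2. \tag{1}$$
This inequality implies $a\le 2r$ and $|x-x'|\le2\sigma\sqrt{yy'}\le\sigma y+\sigma y'$. So we may sweep with
$$I=[x-\sigma y,\ x+\sigma y],\qquad h=\frac{\ln y}{2r}.$$

In a cell of the bag $X_t$, every point satisfies $|x-t|\le\sigma y$, and $\ln y$ ranges over an interval of length $2r$. Cut this interval into $2\lceil r\rceil$ equal parts, and separate the points with $x\ge t$ from those with $x<t$. This gives $4\lceil r\rceil$ classes.

Two points in one class, with $y\le y'$, satisfy $|x-x'|\le\sigma y'$ and $a\le\min(1,r)$. Since $\sinh(r/2)\le\sigma/2$, the left side of (1) is at most
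$$\frac{e^a\sigma^2}{4}+\frac{\sigma^2}{4}\le\frac{e+1}{4}\,\sigma^2<\sigma^2.$$
So each class is a clique. ∎

**Proof of (D).** For a point $p$ of the sphere, let $\varphi\in[0,\pi/2]$ be its distance to the nearer pole, and let $\lambda$ be its longitude. Let $\Phi(p)$ be the point of the plane with polar coordinates $(\varphi,\lambda)$. Thus $\Phi$ maps each of the two closed hemispheres bijectively onto the same Euclidean disk.

The line elements of the sphere and the plane are $d\varphi^2+\sin^2\varphi\,d\lambda^2$ and $d\varphi^2+\varphi^2d\lambda^2$. Since $\sin\varphi\le\varphi\le\frac\pi2\sin\varphi$, the map $\Phi$ multiplies the length of a curve by a factor between $1$ and $\pi/2$. Projecting a shortest arc, and lifting a straight segment, gives respectively
$$|\Phi(p)-\Phi(q)|\le\tfrac\pi2\operatorname{dist}(p,q)\quad\text{for all }p,q,$$
$$\operatorname{dist}(p,q)\le|\Phi(p)-\Phi(q)|\quad\text{for }p,q\text{ in the same hemisphere}.$$

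Write $\Phi(p)=\pi r\cdot(x,y)$. By the first inequality we may sweep with $I=[x,x+1]$ and $h=y$. The points $(x,y)$ of a cell lie in a unit square. Cut it into six $\frac12\times\frac13$ rectangles, each of diameter $\sqrt{13}/6<2/\pi$. By the second inequality, the centres belonging to one rectangle and one hemisphere form a clique. This gives $12$ cliques. ∎

## 3. Powers and cliquifications

In this section, distances are measured in $H$.

**Lemma 2.** Let $(X_t)$ be a tree decomposition of $H$. Let $\rho:V(H)\to\mathbb Z_{\ge0}$ satisfy $|\rho(x)-\rho(y)|\le1$ for every edge $xy$, and put
$$B_x=\{v:\operatorname{dist}(v,x)\le\rho(x)\},\qquad Y_t=\bigcup_{x\in X_t}B_x.$$
Then $(Y_t)$ is a tree decomposition of $H$. Each ball $B_x$ lies in one of its bags, and so does $B_x\cup B_y$ for each edge $xy$.

**Proof.** We need only show that the nodes $t$ with $v\in Y_t$ form a subtree, as the rest is immediate. These are the nodes for which $X_t$ meets $S=\{x:v\in B_x\}$, so it suffices to show that $S$ is connected. Let $x\in S\setminus\{v\}$, and let $y$ be the next vertex on a shortest path from $x$ to $v$. Then $\operatorname{dist}(v,y)\le\rho(x)-1\le\rho(y)$, so $y\in S$. Repeating this step joins $x$ to $v$ inside $S$. ∎

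Now start from a layout of $H$, suppose $\rho\le s$, and merge the layers into blocks of $w$ consecutive layers. The blocks form a layering of any graph on $V(H)$ whose edges join vertices at distance at most $w$. A ball that meets a block has its centre within $s$ layers of that block. Therefore:

> (∗) The intersection of $Y_t$ with a block is covered by the balls $B_x$ whose centres lie in $w+2s$ cells of the original layout.

**Proof of (B).** Take $\rho\equiv s=\lfloor d/2\rfloor$ and $w=d$. Every ball is a clique of $H^d$. A path of length at most $d$ has a middle vertex $x$ or a middle edge $xy$, and its ends lie in $B_x$ or in $B_x\cup B_y$. So $(Y_t)$ is a tree decomposition of $H^d$, and (∗) gives $(d+2s)k$ cliques per cell. ∎

**Proof of (B′).** Let $G$ be the cliquification. Take $w=2s$ and
$$\rho(x)=\max\{0,\ s-\operatorname{dist}(x,P)\}.$$
The balls $B_p$ with $p\in P$ are exactly the sets that were turned into cliques, so $(Y_t)$ is a tree decomposition of $G$. Any other ball $B_x$ is a single vertex or lies inside $B_p$, where $p\in P$ is nearest to $x$. So every ball is a clique of $G$, and (∗) gives $4sk$ cliques per cell.

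Now let $s=1$ and let $P$ be independent. For an edge $xy$ of $H$, the set $B_x\cup B_y$ is either $\{x,y\}$ or a single ball, so it is a clique of $G$. Take an independent set in a cell of $G$, and assign to each member the centre of a ball from (∗) containing it. These centres are distinct and pairwise nonadjacent in $H$. They lie in four cells of $H$, so there are at most $4k$ of them. ∎

## 4. Map graphs

A *root path* in a rooted tree is the path from a vertex to the root. The next lemma is the tree–cotree construction of Eppstein [9] and of Dujmović, Morin and Wood [8, Theorem 12]. It is used as a black box in [1], and we prove it only to be self-contained.

**Lemma 3.** Let $H$ be a connected graph embedded in a surface of Euler genus at most $g$, and let $F$ be a rooted spanning tree. Then $H$ has a tree decomposition in which every bag is the union of at most $2g+3$ root paths of $F$.

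**Proof.** We may assume that $H$ has at least three vertices and that all faces are disks. Triangulate the faces, allowing loops and parallel edges. A tree does not separate the surface, so the dual graph has a spanning tree $T$ crossing no edge of $F$. By Euler's formula, at most $g$ edges are neither in $F$ nor crossed by $T$. Let $Z$ be the set of their ends. For a face $t$, let $X_t$ be the union of the root paths from $Z$ and from the three corners of $t$. Every edge lies in a bag.

Fix a vertex $x$, and let $F_x$ be the subtree consisting of $x$ and its descendants. If $x$ is the root or $F_x$ meets $Z$, then $x$ is in every bag. Otherwise, $x\in X_t$ exactly when $t$ has a corner in $F_x$. Walk around the boundary of a thin disk containing $F_x$, from one side of the parent edge of $x$ to the other. The walk visits exactly these faces. Each edge it crosses is outside $F$ and has an end outside $Z$, so it is crossed by $T$. Hence these faces form a subtree of $T$. ∎

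**Proof of (A).** Let $H$ be a witness of $G$. Treating components separately, we may assume that $H$ is connected and $P\ne\varnothing$. Take a breadth-first search tree rooted in $P$, and let layer $i$ consist of the vertices of depth $2i+1$. This is a layering of $G$.

Apply Lemma 3 to this tree. Then apply Lemma 2 with $\rho=1$ on $P$ and $\rho=0$ elsewhere, and delete $P$ from the bags. Every edge of $G$ lies in some $N_H(p)$ with $p\in P$, so the result is a tree decomposition of $G$.

Each vertex of $G$ in $X_t$ has its parent in $X_t\cap P$. So the new bag is the union of the cliques $N_H(p)$ with $p\in X_t\cap P$. Only those $p$ of depth $2i$ or $2i+2$ contribute to layer $i$, and each root path contains at most two of them. This gives $2(2g+3)$ cliques per cell. ∎

This completes the proof of Theorem 1.

## 5. Running times

The constructions meet the algorithmic bounds of [1].

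**(C) and (D).** As in [1], the centres are given and elementary real operations take constant time. Changing coordinates and computing $I_v$ and $h_v$ takes constant time per vertex. Sorting then gives the layer and the first and last bag of every vertex in $O(n\log n)$ time. There are at most $n$ bags.

**(B) and (B′).** The layout of $H$ is given, and its tree $T$ is unchanged. We may assume $s\le|V(H)|$, since larger values give the same graph. One breadth-first search computes $\rho$. Each $Y_t$ takes one more search, which each $x\in X_t$ enters at time $s-\rho(x)$ and which stops after time $s$. The total time is $O(|V(T)|\,(|V(H)|+|E(H)|))$.

**(A).** The map supplies the embedded witness. The embedding is needed only for Lemma 3, the construction with which the algorithm of [1] also begins. It suffices to keep one vertex of $P$ per edge of $G$, and then every step takes time polynomial in $n$ and $g$. Repeatedly merging a bag into a neighbouring bag that contains it leaves at most $n$ bags.

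## 6. The hyperbolic bound is sharp

Bläsius, Dohse, Haun and Merker [3] proved unboundedness by finding large treewidth inside the neighbourhood of one vertex. One of their families has radius $\Theta(\log n)$, treewidth $\Omega(\log n)$ and clique number $O(\log\log n)$. We also work inside one neighbourhood, but find an independent set directly, which avoids losing the clique number as a factor.

**Proposition 4.** For every $r\ge2$, some hyperbolic uniform disk graph of radius $r$ has layered tree-independence number at least $\lfloor r/2\rfloor/30$.

**Proof.** Let $m=\lfloor r/2\rfloor$ and $\sigma=\sinh r$. For $|j|\le m$, write $\langle x,j\rangle$ for the point $(x,2^{-j}/\sigma)$ of the half-plane, and call $j$ its *level*. For any two such points, $a\le r$ in (1), so $\sinh^2(a/2)\le\sigma^2/4$. Hence distinct points $\langle x,i\rangle$ and $\langle x',j\rangle$ are
$$\text{adjacent if }|x-x'|\le2^{-(i+j)/2},\qquad\text{nonadjacent if }|x-x'|>2\cdot2^{-(i+j)/2}. \tag{2}$$

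Take as vertices all $\langle x,j\rangle$ with $0\le j\le m$ and $x\in[-1,1]$ an odd multiple of $2^{-j-1}$. Add the vertex $\langle0,-m\rangle$, which is adjacent to all the others. Every layering now has at most three nonempty layers. So it suffices to find, in any tree decomposition, a bag containing an independent set of size at least $m/10$.

*Finding the bag.* A *segment* is the closed interval of $x$-values between two consecutive vertices of one level, and these two vertices are its *ends*. By (2), the ends of a segment are adjacent. Also by (2), if an end of one segment lies in a second segment of equal or smaller length, then it is equal or adjacent to each end of the second.

A *chain* is an inclusion-minimal family of segments covering $J=[-\frac12,\frac12]$. Consecutive segments of a chain each contain an end of the other, so the ends of the segments in a chain form a connected set. Given two chains, take a longest segment occurring in either. It meets $J$ and has length at most $1$, so it has an end in $J$, and this end lies in a segment of the other chain. Thus the end sets of any two chains intersect or are joined by an edge.

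The subtrees of nodes whose bags meet these end sets therefore intersect pairwise. By the Helly property of subtrees, some bag $X$ meets the end set of every chain. So the segments with no end in $X$ leave some point $c\in J$ uncovered. The segments of each level cover $J$. Hence for every $0\le j\le m$, the bag $X$ contains a vertex $\langle x_j,j\rangle$ with $|x_j-c|\le2^{-j}$.

*Finding the independent set.* The difference $x_j-x_{j+1}$ is an odd multiple of $2^{-j-2}$. So among any two consecutive levels there is a level $i$ with $|x_i-c|\ge2^{-i-3}$. Choose such a level from each of the $\lceil m/10\rceil$ pairs $\{10q,10q+1\}\subseteq\{0,\dots,m\}$. Two chosen levels $i<j$ satisfy $j-i\ge9$, so
$$2^{(i+j)/2}\,|x_i-x_j|\ \ge\ 2^{(i+j)/2}\left(2^{-i-3}-2^{-j}\right)\ \ge\ 2^{3/2}-2^{-9/2}\ >\ 2.$$
By (2), the chosen vertices are independent. ∎

Together with (C), this shows that the largest layered tree-independence number of a hyperbolic uniform disk graph of radius $r$ is $\Theta(1+r)$.
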